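\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbf A}
\newcommand{\U}{\mathbf U}
\newcommand{\X}{\mathcal X}
\newcommand{\Ck}{\mathcal C_\kappa}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bs}{\mathbf s}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\gdim}{\operatorname{gdim}}
\newcommand{\het}{\operatorname{ht}}

\begin{document}
\title[Graded limits and fusion products]{Graded limits in the Hernandez--Leclerc category and fusion products}
\author{Claude}
\date{Autonomous unpublished manuscript}

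\begin{abstract}
Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$, and let $\Ck$ be the Hernandez--Leclerc category attached to a height function $\kappa$. We give defining relations for the graded limit of every irreducible object of $\Ck$, and prove that this limit is the fusion product of the limits of the prime factors. Brito, Chari and Moura proved this in type $A$ when at most one prime factor is not frozen. We also show that their conjecture, that the graded limit of an irreducible tensor product is always the fusion product of the graded limits, fails in every rank greater than one.
\end{abstract}
\maketitle

\section*{Introduction}

Setting $q=1$ in a finite--dimensional representation of a quantum affine algebra produces, under mild conditions, a module for the current algebra $\g[t]$, called the graded limit \cite{CP}. This operation does not commute with tensor products. In the known examples it turns them into the fusion products of Feigin and Loktev \cite{FL}. This was proved for fundamental modules in \cite{CL,FoL}, and for arbitrary Kirillov--Reshetikhin (KR) modules by Naoi \cite{Naoi}.

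The category $\Ck$ of Hernandez and Leclerc \cite{HL1,HL2} contains many prime representations which are not KR modules. Brito, Chari and Moura \cite{BCM} found a presentation of their graded limits in type $A$ and identified these limits with Demazure modules of level two. Their theorem allows additional KR factors of level two, but only one other prime factor. They asked about the remaining irreducible objects and about the other types, and they conjectured that the limit of an irreducible tensor product is the fusion product in general. Chari, Davis and Moruzzi \cite{CDM} treated, in type $D$, the prime objects attached to multiplicity free roots.

We determine the graded limits of all irreducible objects of $\Ck$, and of all cyclic tensor products of spectral shifts of its prime objects, by an argument which is uniform in types $A$, $D$ and $E$. Each limit is a local Weyl module with one further relation for every positive root, and it is the expected fusion product. On the other hand, the general conjecture is false. It already fails for two eight--dimensional representations of quantum affine $\mathfrak{sl}_3$ which belong to different height functions.

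Section \ref{s:main} contains the precise statements and the plan of the proof.

\section{The main results}\label{s:main}

\subsection{Current algebras and local Weyl modules}
Let $\g$ be a simply--laced simple Lie algebra with Dynkin nodes $I$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. We write $i\sim j$ for adjacent nodes. The symbols $P,P^+,Q^+,R^+$, $x_\alpha^\pm$, $x_i^\pm$, $h_i$ have their usual meaning, $(\alpha,\alpha)=2$ for roots, and $\het$ is the linear function with $\het\alpha_i=1$. We write $\gamma\in P$ as $\gamma^+-\gamma^-$, where $\gamma^\pm\in P^+$ have disjoint supports. For $r\in\Z$ put $r_+=\max(r,0)$.

For $\lambda\in P^+$, the local Weyl module $W(\lambda)$ is the graded $\g[t]$--module generated by $v$ with relations
\[
\mathfrak n^+[t]v=0,\qquad (h\otimes t^r)v=\delta_{r,0}\lambda(h)v,\qquad (x_i^-)^{(\lambda,\alpha_i)+1}v=0 .
\]
In any module with highest weight $\lambda$, the \emph{depth $\eta$} subspace $M_{[\eta]}$ is the weight space of weight $\lambda-\eta$. Graded dimensions $\gdim$ are polynomials in a variable $u$, and they are compared coefficientwise.

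The following facts are standard \cite{CP,CV,FoL}. In $W(\lambda)$ we have $(x_\alpha^-\otimes t^r)v\neq0$ if and only if $r<(\lambda,\alpha)$. Hence $\gdim W(\lambda)_{[\eta]}$ has degree at most $(\lambda,\eta)$. Moreover
\begin{equation}\label{garland}
\sum_{r_1+\dots+r_p=s}(x_i^-\otimes t^{r_1})\cdots(x_i^-\otimes t^{r_p})v=0\quad\text{if } s+p>(\lambda,\alpha_i).
\end{equation}

The fusion product $M_1*\dots*M_m$ of cyclic graded modules is defined as follows. Translate the factors to distinct points of $\C$, and take the associated graded of their tensor product for the degree filtration generated by the product of the cyclic vectors.

\subsection{Graded limits}
Let $\U_q$ be the quantum loop algebra of $\g$ over $\C(q)$, with Drinfeld generators $x^\pm_{i,r}$, $h_{i,r}$, $k_i^{\pm1}$. All its modules are finite--dimensional of type one. We use the notation of $q$--characters \cite{FR,FM}: the variable $Y_{i,p}$ corresponds to the spectral parameter $q^p$, and $A_{i,p}=Y_{i,p-1}Y_{i,p+1}\prod_{j\sim i}Y_{j,p}^{-1}$. The irreducible module with highest monomial $\pi$ is $V(\pi)$, and $V_z$ is obtained from $V$ by multiplying the spectral parameters by $z$.

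If $V$ is a tensor product of irreducible modules, let $v$ be the product of the highest weight vectors and put $V^\circ=\U_qv$. We call $V$ \emph{cyclic} if $V=V^\circ$. Let $\A=\C[q]_{(q-1)}$ and let $\U_\A$ be the $\A$--form of $\U_q$, which is a Hopf subalgebra. If the spectral parameters lie in $q^\Z$, then $\U_\A v$ is a lattice in $V^\circ$. Reducing it modulo $q-1$ and pulling back by $t\mapsto t-1$ gives the graded limit $L(V^\circ)$. This is a quotient of a local Weyl module, and it has the same character as $V^\circ$ (see \cite{CP,Naoi}). We write $L(\pi)=L(V(\pi))$.

\subsection{The category $\Ck$}
Fix $\kappa:I\to\Z$ with $|\kappa(i)-\kappa(j)|=1$ for $i\sim j$. The objects of $\Ck$ are the modules whose composition factors have the form
\[
V(a,b)=V\Bigl(\prod_iY_{i,\kappa(i)}^{(a,\alpha_i)}Y_{i,\kappa(i)+2}^{(b,\alpha_i)}\Bigr),\qquad a,b\in P^+ .
\]
Choose a reduced word $(i_1,\dots,i_N)$ for the longest element which is adapted to $\kappa$. This means that $i_k$ is a local minimum of $\kappa^{k-1}$, where $\kappa^0=\kappa$ and $\kappa^k$ is obtained from $\kappa^{k-1}$ by adding $2$ at $i_k$. Put
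\[
w_k=s_{i_1}\cdots s_{i_k},\quad \beta_k=w_{k-1}\alpha_{i_k},\quad \gamma_k=w_{k-1}\omega_{i_k},\quad \gamma_k'=w_k\omega_{i_k}=\gamma_k-\beta_k,
\]
and $\Gamma_k=\{w_k\omega_j:j\in I\}$. Then $R^+=\{\beta_1,\dots,\beta_N\}$, $\Gamma_0=\{\omega_j\}$ and $\Gamma_N=\{-\omega_j\}$. One passes from $\Gamma_{k-1}$ to $\Gamma_k$ by replacing $\gamma_k$ with $\gamma_k'$, which has not occurred before.

Let $\X$ be the free commutative monoid with generators $p_\gamma$ ($\gamma\in\bigcup_k\Gamma_k$) and $f_i$ ($i\in I$). The $f_i$ are called frozen, and $f^\nu=\prod_i f_i^{(\nu,\alpha_i)}$ for $\nu\in P^+$. Define homomorphisms $a,b,\lambda:\X\to P^+$ and $n_\alpha:\X\to\Z_+$, for $\alpha\in R^+$, by
\begin{gather*}
a(p_\gamma)=\gamma^-,\qquad b(p_\gamma)=\gamma^+,\qquad a(f_i)=b(f_i)=\omega_i,\qquad\lambda=a+b,\\
n_\alpha(p)=\max\{(a(p),\alpha),(b(p),\alpha)\}\quad\text{for every generator } p .
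\end{gather*}
We abbreviate $n_{\beta_k}$ to $n_k$, and set $S(p)=V(a(p),b(p))$. Finally, put
\[
\bc_k=p_{\gamma_k}p_{\gamma_k'},\qquad \be_k=f^{\mu_k}\prod_{j\sim i_k}p_{w_k\omega_j},\qquad \be_k'=f^{\gamma_k^-+(\gamma_k')^+},
\]
where $\mu_k=\omega_j$ if $\beta_k=\alpha_j$, and $\mu_k=0$ if $\beta_k$ is not simple. We shall use the following known result.

\begin{prop}\label{HL}
The category $\Ck$ is closed under tensor products. Its prime irreducible objects are the $S(p)$, and every irreducible object is a tensor product of these. For fixed $k$, every tensor product of modules $S(p_\gamma)$, $\gamma\in\Gamma_k$, and $S(f_i)$ is irreducible. In the Grothendieck ring,
\begin{equation}\label{exch}
[S(p_{\gamma_k})][S(p_{\gamma'_k})]=[V(a(\be_k),b(\be_k))]+[V(a(\be'_k),b(\be'_k))].
\end{equation}
\end{prop}

This is the monoidal categorification theorem of \cite{HL1,HL2,Nak2,KQ,KKOP}, written in the parametrization of \cite[Theorems 1.4, 1.5, 1.10]{YZ}. The module $S(p_\gamma)$ is the cluster variable with $g$--vector $\gamma$, and the $\Gamma_k$ are clusters. Equation \eqref{exch} is a primitive exchange relation. The ratio of its two highest monomials is $\prod_jA_{j,\kappa(j)+1}^{(\omega_j,\beta_k)}$.

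\subsection{The main result: a presentation of the graded limits}
For $\bx\in\X$, let $M(\bx)$ be the quotient of $W(\lambda(\bx))$ by the relations
\[
(x_\alpha^-\otimes t^{n_\alpha(\bx)})v=0,\qquad\alpha\in R^+.
\]

\begin{thm}\label{A}
Let $p_1,\dots,p_m$ be generators of $\X$ and let $z_1,\dots,z_m\in q^\Z$. If $V=S(p_1)_{z_1}\otimes\dots\otimes S(p_m)_{z_m}$ is cyclic, then
\[
L(V)\cong M(p_1\cdots p_m)\cong L(S(p_1))*\dots*L(S(p_m)).
\]
In particular this holds for every irreducible object $V$ of $\Ck$. Moreover, for all $\bx_1,\dots,\bx_m\in\X$ and every choice of distinct parameters,
$M(\bx_1)*\dots*M(\bx_m)\cong M(\bx_1\cdots\bx_m)$.
\end{thm}

\begin{thm}\label{B}
For $\bx\in\X$ and $1\le k\le N$, there is an exact sequence of $\g[t]$--modules
\[
0\to M(\bx\be'_k)\to M(\bx\bc_k)\to M(\bx\be_k)\to0,
\]
whose maps are given by $v\mapsto(x^-_{\beta_k}\otimes t^{n_k(\bx\be_k)})v$ and $v\mapsto v$.
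\end{thm}

\subsection{The connection with Demazure modules}
In type $A$ we have $|(\gamma,\alpha)|\le1$. So if $\bx=p_\gamma f^\nu$ or $\bx=f^\nu$, then $n_\alpha(\bx)=\lceil(\lambda(\bx),\alpha)/2\rceil$, and $M(\bx)$ is the level two Demazure module by \cite[Section 4]{BCM}. This case of Theorem \ref{A} is the main theorem of \cite{BCM}.

The formula for $n_\alpha(p)$ as a maximum appears in \cite{CDM}, in a presentation of certain generalized Demazure modules of type $D$. Fusion powers of the adjoint representation were presented in \cite{Rav}. For $\mathfrak{sl}_2$, Theorem \ref{B} is due to Chari and Venkatesh \cite{CV}.

\subsection{The general conjecture}
It is conjectured at the end of \cite[Section 1]{BCM} that $L(\pi_1\pi_2)\cong L(\pi_1)*L(\pi_2)$ whenever $V(\pi_1)\otimes V(\pi_2)$ is irreducible and the $L(\pi_j)$ are graded. The next theorem disproves this. It also shows that the factors in Theorem \ref{A} cannot be taken from arbitrary different categories $\Ck$.

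\begin{thm}\label{C}
Let $1,2$ be adjacent nodes, $\pi_1=Y_{1,0}Y_{2,3}$ and $\pi_2=Y_{2,m}Y_{1,m+3}$. For all large integers $m$, the module $V(\pi_1)\otimes V(\pi_2)$ is irreducible and $L(\pi_1)$, $L(\pi_2)$ are graded, but
$L(\pi_1\pi_2)\not\cong L(\pi_1)*L(\pi_2)$.
\end{thm}

\subsection{An outline of the proof}\label{outline}
Suppose that $M(\bx_s)$ is placed at the point $\zeta_s$. Then $x_\alpha^-\otimes\prod_s(t-\zeta_s)^{n_\alpha(\bx_s)}$ kills the product of the cyclic vectors. Hence there is a surjection
\begin{equation}\label{fus}
M(\bx_1\cdots\bx_m)\twoheadrightarrow M(\bx_1)*\dots*M(\bx_m).
\end{equation}
Theorem \ref{A} therefore follows from two statements.
\begin{enumerate}
\item[(i)] $L(V)$ is a quotient of $M(p_1\cdots p_m)$.
\item[(ii)] $\dim M(p_1\cdots p_m)=\prod_s\dim S(p_s)$.
\end{enumerate}
After the combinatorics of Section \ref{s:comb}, we prove (i) in Section \ref{s:quantum}. We prove (ii) and Theorem \ref{B} in Section \ref{s:dim}, using the KR case, which is treated in Section \ref{s:KR}.

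The proof of (ii) is a form of the tensor power trick. By \eqref{fus}, an excess in the dimension of a weight space of $M(\bx)$ grows at least linearly when $\bx$ is replaced by its powers. We join a multiple of $\bx^r$ to KR modules by exchange relations, and we bound the excess independently of $r$ by following the sum of the degrees. Theorem \ref{C} is proved in Section \ref{s:counter}.

\subsection{Further questions}
We do not treat non--simply--laced algebras, or additional KR factors of level greater than two. Nor do we decide whether $M(p_\gamma)$ always embeds in $W(\gamma^-)\otimes W(\gamma^+)$, as suggested in \cite{CDM}.

\section{Combinatorics of the exchange relations}\label{s:comb}

\subsection{The functions $n_k$}
Orient the Dynkin diagram by $i\to j$ if $\kappa(i)>\kappa(j)$. Let $\langle\,,\rangle$ be the Euler form of this quiver, and put
$h_{kl}=\langle\beta_k,\beta_l\rangle_++\langle\beta_l,\beta_k\rangle_+$.

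\begin{lem}\label{comb}
We have $a(\bc_k)=a(\be_k)$, $b(\bc_k)=b(\be_k)$, $\lambda(\be'_k)=\lambda(\bc_k)-\beta_k$ and
\[
n_l(\bc_k)-n_l(\be_k)=\delta_{kl},\qquad n_l(\bc_k)-n_l(\be'_k)=h_{kl}.
\]
An element of $\X$ is determined by the values of $a,b,n_1,\dots,n_N$.
\end{lem}

\begin{proof}
Let $i=i_k$ and $\beta\in R^+$. We have $\gamma_k+\gamma_k'=\sum_{j\sim i}w_k\omega_j$. The pairings of these weights with $\beta$ are coordinates of the roots $w_{k-1}^{-1}\beta$ and $w_k^{-1}\beta$, and these roots have the same sign unless $\beta=\beta_k$. Hence
\[
(\gamma_k,\beta)_++(\gamma_k',\beta)_+=\sum_{j\sim i}(w_k\omega_j,\beta)_++\delta_{\beta,\beta_k}.
\]
Taking $\beta$ simple gives the claim for $b$, and hence for $a$. Since $n_\beta(p_\gamma)=(\gamma^-,\beta)+(\gamma,\beta)_+$, we also get the formula for $n_l(\be_k)$.

The definitions give the formula for $\lambda(\be_k')$, together with
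\[
n_\beta(\bc_k)-n_\beta(\be_k')=(\gamma_k,\beta)_++(-\gamma_k',\beta)_+ .
\]
Now $w_{k-1}$ carries the Euler form of $\kappa^{k-1}$ to that of $\kappa$, and $i$ is a sink for $\kappa^{k-1}$. Thus $(\gamma_k,\beta)=\langle\beta_k,\beta\rangle$, and so $-(\gamma'_k,\beta)=\langle\beta,\beta_k\rangle$. This gives $h_{kl}$.

Finally, the elements $p_{\omega_j}$, $f_j$ and $\bc_k\be_k^{-1}$ form a basis of the group generated by $\X$, and their images under $(a,b,n_1,\dots,n_N)$ are linearly independent.
\end{proof}

\subsection{Moves}
A \emph{move} replaces $\by\bc_k$ by $\by\be_k$. Its \emph{remainder} is $\by\be_k'$. We write $\bx\Rightarrow\bx'$ if a sequence of moves leads from $\bx$ to $\bx'$. A \emph{KR monomial} is a product of generators $p_{\pm\omega_j}$ and $f_j$.

The \emph{resolvable} elements form the smallest subset of $\X$ which contains the KR monomials, and which contains $\by\bc_k$ whenever it contains both $\by\be_k$ and $\by\be_k'$. An immediate induction shows that products of resolvable elements are resolvable. For $\bx\in\X$, put
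\[
\bx^0=\prod_jp_{-\omega_j}^{(a(\bx),\alpha_j)}p_{\omega_j}^{(b(\bx),\alpha_j)},\qquad
\bx^*=\prod_jp_{-\omega_j}^{(b(\bx),\alpha_j)}p_{\omega_j}^{(a(\bx),\alpha_j)}.
\]

\begin{lem}\label{z}
There is a resolvable $\bz\in\X$ such that, for all $\bx\in\X$,
\[
\bx^0\bz\Rightarrow\bx\bz,\qquad \bx\bx^*\bz\Rightarrow f^{\lambda(\bx)}\bz.
\]
\end{lem}

\begin{proof}
Suppose that $\by,\by'$ have the same $a$ and $b$, and that $r_k=n_k(\by)-n_k(\by')\ge0$ for all $k$. Lemma \ref{comb} gives $\by\prod\be_k^{r_k}=\by'\prod\bc_k^{r_k}$, so that $\by\prod\bc_k^{r_k}\Rightarrow\by'\prod\bc_k^{r_k}$. This applies to the pairs $(p^0,p)$ and $(pp^*,f^{\lambda(p)})$ for each generator $p$. Treating the factors of $\bx$ one at a time, we see that any multiple of a sufficiently high power of $\prod\bc_k$ has the two displayed properties.

It remains to find, for each $\by$, an element $\bd$ such that $\bd$ and $\bd\by$ are both resolvable. The set of $\by$ for which this is possible is closed under products and contains the KR monomials. If $\bd_1$ works for $\be_k$ and $\bd_2$ works for $p_{\gamma_k}$, then $\bd_1\bd_2p_{\gamma_k}$ works for $p_{\gamma_k'}$. Induction on $k$ completes the proof.
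\end{proof}

\section{Prime representations and extremal vectors}\label{s:quantum}

In this section we prove step (i) and construct graded quotients of the $M(\bx)$ of the expected dimension. We combine Chari's description of extremal vectors \cite{Ch} with a variant of the truncated $q$--characters of \cite{HL1}. Whenever an index $k$ is fixed, we write $i=i_k$ and $c=\kappa^{k-1}(i)$.

\subsection{Truncated characters}
Let $\U_i$ be the subalgebra generated by the $x^\pm_{i,r}$ and all the $h_{j,r}$ and $k_j^{\pm1}$. Its irreducible modules are described by the $\mathfrak{sl}_2$ theory. If the highest monomial has $i$--part $\prod Y_{i,p}^{e_p}$, then the other monomials are obtained by multiplying by $\prod A_{i,p+1}^{-r_p}$ with $0\le r_p\le e_p$. The lowest one has $r_p=e_p$. If the $i$--part is $Y_{i,c}^{r}Y_{i,c+2}^{s}$, the module is a tensor product of $\min(r,s)$ three--dimensional and $|r-s|$ two--dimensional modules.

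For $a,b\in P^+$, put
\[
\theta_l=\prod_jY_{j,\kappa^l(j)}^{(a,w_l\alpha_j)}Y_{j,\kappa^l(j)+2}^{(b,w_l\alpha_j)} .
\]
Since $\kappa^{k-1}(j)=c+1$ for $j\sim i$, we have
\begin{equation}\label{theta}
\theta_k=\theta_{k-1}A_{i,c+1}^{-(a,\beta_k)}A_{i,c+3}^{-(b,\beta_k)}.
\end{equation}
By induction, $\theta_l$ is the monomial of the extremal vector of weight $w_l^{-1}(a+b)$ in $V(a,b)$.

For every monomial $m$ of $\chi_q(V(a,b))$, both $\theta_0/m$ and $m/\theta_N$ are products of variables $A_{j,p}$ with $p-\kappa(j)$ odd \cite{FM}. Write $m=\theta_l\prod A_{j,p}^{e_{j,p}}$. Then \eqref{theta} gives
\begin{equation}\label{signs}
e_{j,p}\ge0\ \text{ for } p<\kappa^l(j)+1,\qquad e_{j,p}\le0\ \text{ for } p>\kappa^l(j)+1 .
\end{equation}
We say that $m$ lies in \emph{strip $l$} if it involves only the variables $Y_{j,\kappa^l(j)}$ and $Y_{j,\kappa^l(j)+2}$. This holds if and only if all the exponents listed in \eqref{signs} vanish. Indeed, a nonzero exponent of the second kind with $p$ maximal leaves an uncancelled $Y_{j,p+1}$, and similarly for the first kind.

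For $V\in\Ck$, let $\tau_l(V)\in\Z_+[P]$ be the part of the character of $V$ which comes from monomials in strip $l$. By \eqref{signs}, a product of monomials from two $q$--characters lies in strip $l$ only if both factors do. Thus $\tau_l$ is a ring homomorphism on the Grothendieck ring of $\Ck$.

\begin{lem}\label{frozen}
The only monomial of $\chi_q(S(f_j))$ in strip $l$ is $\theta_l$.
\end{lem}

\begin{proof}
For $l=0$ this holds because $A_{j,\kappa(j)+3}$ divides $\theta_0/m$ for every other monomial $m$ \cite{Nak1}. Assume the lemma for $k-1$, and let $m$ lie in strip $k$. Let $m^+$ and $m^-$ be the highest and lowest monomials of a $\U_i$--composition factor which contains $m$.

By \eqref{signs}, $m/m^-$ involves only $A_{i,p}$ with $p\ge c+3$. So $m^-$ contains no $Y_{i,p}$ with $p\le c$, and hence $m^+$ contains no $Y_{i,p}$ with $p<c$. Using \eqref{signs} again, we see that $m^+/m$ involves only $A_{i,c+1}$ and $A_{i,c+3}$.

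Let $e$ be the exponent of $A_{i,c+3}$ in $m^+/\theta_{k-1}$. Then $e\le0$ by \eqref{signs}. But $e$ is also the exponent of $Y_{i,c+4}$ in $m^+$, which is nonnegative. Thus $e=0$, so $m^+$ lies in strip $k-1$ and equals $\theta_{k-1}$. The composition factor therefore has $q$--character
\[
\theta_{k-1}\bigl(1+A_{i,c+3}^{-1}+A_{i,c+3}^{-1}A_{i,c+1}^{-1}\bigr)^{(\omega_j,\beta_k)},
\]
whose only term in strip $k$ is $\theta_k$.
\end{proof}

\begin{lem}\label{notboth}
For a generator $p$, the monomials $\theta_{k-1}A_{i,c+1}^{-1}$ and $\theta_kA_{i,c+3}$ do not both occur in $\chi_q(S(p))$.
\end{lem}

\begin{proof}
These monomials lie in strips $k-1$ and $k$ respectively, so Lemma \ref{frozen} settles the frozen case. Let $\gamma\in\Gamma_s$. We claim that $w_l^{-1}\lambda(p_\gamma)$ has minimal height among the weights of $\tau_l(S(p_\gamma))$ if $s\le l$, and maximal height if $s\ge l$. The claim excludes the first monomial when $s<k$, and the second when $s\ge k$.

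If $s=0$ then $a=0$, so $\theta_l/\theta_N$ involves no $A_{j,\kappa^l(j)+1}$. These variables therefore have nonnegative exponents in $m/\theta_l$, which proves minimality. Let $1\le s\le l$, and apply $\tau_l$ to \eqref{exch} with $k=s$. By induction and Lemma \ref{frozen}, the two terms on the right have minimal heights
\[
\het w_l^{-1}\lambda(\bc_s)\qquad\text{and}\qquad\het w_l^{-1}(\lambda(\bc_s)-\beta_s).
\]
The second is larger, since $w_l^{-1}\beta_s$ is negative. Minimal heights add under products, so the claim for $\gamma_s'$ follows from that for $\gamma_s$. Maximality is proved in the same way, descending from $s=N$, where $b=0$.
\end{proof}

\subsection{The relations in the graded limit}
Let $V=S(p_1)_{z_1}\otimes\dots\otimes S(p_m)_{z_m}$ and $\bx=p_1\cdots p_m$. Let $v_l\in V^\circ$ span the weight space of weight $w_l^{-1}\lambda(\bx)$, and put
\[
d_k(V)=\dim\operatorname{span}\{x^-_{i,r}v_{k-1}:r\in\Z\}.
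\]

\begin{prop}\label{upper}
We have $d_k(V)\le n_k(\bx)$. If all $z_s\in q^\Z$, then $(x^-_{\beta_k}\otimes t^{d_k(V)})v=0$ in $L(V^\circ)$. In particular $L(V^\circ)$ is a quotient of $M(\bx)$.
\end{prop}

\begin{proof}
The vectors $x^-_{i,r}v_{k-1}$ are Laurent polynomials in the $z_s$. By semicontinuity of rank, it is enough to prove the inequality when $z_s/z_{s'}\notin q^\Z$ for $s\ne s'$.

The module $\U_iv_{k-1}$ is of highest $\ell$--weight. Its highest monomial $\theta$ is the product of the shifted monomials $\theta_{k-1}$ of the factors. Its second weight space has dimension $d_k(V)$, and that of its irreducible quotient has dimension
\[
\sum_s\max\{(a(p_s),\beta_k),(b(p_s),\beta_k)\}=n_k(\bx).
\]
If $d_k(V)$ were larger, there would be another composition factor whose highest monomial is $\theta$ divided by a single variable $A$ at the node $i$. By dominance, this variable is the $z_s$--shift of $A_{i,c+1}$ for some $s$. The lowest monomial of that factor is then the product of the shifted $\theta_k$ with the $z_s$--shift of $A_{i,c+3}$. Different tensor factors involve disjoint sets of variables, so this contradicts Lemma \ref{notboth} for $p_s$.

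For the second assertion, scale $v_{k-1}$ so that it generates its weight space in the lattice. The $\A$--span of the $x_{i,r}^-v_{k-1}$ has rank $d_k(V)$. So the vectors $(x_i^-\otimes t^r)v_{k-1}\in L(V^\circ)$ span a space of dimension at most $d_k(V)$. The nilpotent operator $-\frac12h_i\otimes t$ sends each of them to the next. Hence the vector with $r=d_k(V)$ is zero, and we conjugate by $w_{k-1}$.
\end{proof}

\subsection{Ordered tensor products}
Given $\bx$, label each factor $p_\gamma$ by some $l$ with $\gamma\in\Gamma_l$, and label the frozen factors arbitrarily. Let $V(\bx)$ be the tensor product of the corresponding modules $S(p)$ in weakly increasing order of labels.

The possible labels of a generator form an interval. So two generators which can occur in both orders have a common label, and the corresponding modules commute by Proposition \ref{HL}. Thus $V(\bx)$ is well defined up to isomorphism.

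We recall two standard facts \cite{Ch,Kas}. If $S,S'$ are irreducible and $S\otimes S'$ is cyclic, then its irreducible quotient embeds in $S'\otimes S$. Also, $V(0,b)\otimes V(a,0)$ is a cyclic tensor product of fundamental modules, so its graded limit is $W(a+b)$ by \cite{CL,FoL}.

\begin{lem}\label{exactd}
We have $d_k(V(\bx))=n_k(\bx)$.
\end{lem}

\begin{proof}
Write $\bx=\bx_1\bx_2$, where $\bx_1$ collects the factors with label less than $k$. Put $a_s=a(\bx_s)$ and $b_s=b(\bx_s)$. For $\gamma\in\Gamma_l$ we have $(\gamma,\beta_k)\ge0$ if $l<k$, and $(\gamma,\beta_k)\le0$ otherwise. Hence $n_k(\bx)=(b_1+a_2,\beta_k)$. There are maps, preserving highest weight vectors,
\[
V(\bx)^\circ\to V(a_1,b_1)\otimes V(a_2,b_2)\to V(a_1,0)\otimes\bigl(V(0,b_1)\otimes V(a_2,0)\bigr)\otimes V(0,b_2).
\]
As in \cite{Moura,BCM}, they induce a map
\[
L(V(\bx)^\circ)\to W(a_1)\otimes W(b_1+a_2)\otimes W(b_2),\qquad v\mapsto v\otimes v\otimes v .
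\]
The middle factor shows that $(x^-_{\beta_k}\otimes t^r)v\ne0$ for $r<n_k(\bx)$. Now apply Proposition \ref{upper}.
\end{proof}

The cyclicity below can also be deduced from \cite{Fuj,Her}. We give a short direct proof.

\begin{prop}\label{cyclic}
Every $V(\bx)$ is cyclic, and there are exact sequences
\begin{equation}\label{qses}
0\to V(\bx\be_k')\to V(\bx\bc_k)\to V(\bx\be_k)\to0 .
\end{equation}
\end{prop}

\begin{proof}
The module $V(\bc_k)$ has length two, and $d_k(V(\bc_k))>d_k(V(\be_k))$. So $V(\bc_k)^\circ$ is not $V(\be_k)$, and $V(\bc_k)$ is cyclic. This gives \eqref{qses} for $\bx=1$. Tensoring on both sides gives it in general.

Since $d_k$ drops by one on passing to the quotient, the span of the $x_{i,r}^-v_{k-1}$ meets the submodule $V(\bx\be_k')$ nontrivially. It does so in the weight $w_{k-1}^{-1}\lambda(\bx\be'_k)$, which is extremal for the submodule. Hence the middle term of \eqref{qses} is cyclic whenever the outer terms are.

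We prove cyclicity by induction on the largest $k$ such that $p_{\gamma_k'}$ divides $\bx$, and then on the exponent $r$ of this generator. If there is no such $k$, then $V(\bx)$ is irreducible. Otherwise write $V(\bx)=D\otimes E$ with $E=S(p_{\gamma_k'})^{\otimes r}$, and put $S=S(p_{\gamma_k})$. By induction and the previous paragraph, $D$ and $D\otimes S\otimes E$ are cyclic. So is $S'\otimes S$ for each factor $S'$ of $D$. Hence there is a map $D\otimes S\to S\otimes D$ which preserves highest weight vectors, and its image $J$ satisfies
\[
J\otimes E\subset S\otimes(D\otimes E)^\circ .
\]
By \cite[Lemma 3.10]{KKKO}, such an inclusion yields a submodule $D'\subset D$ with $J\subset S\otimes D'$ and $D'\otimes E\subset(D\otimes E)^\circ$. Since $D'$ contains the highest weight vector, $D'=D$.
\end{proof}

\subsection{The graded modules $G(\bx)$}
We do not yet know that $L(V(\bx))$ is graded, so we pass to the Yangian. Extend scalars along an embedding of abstract fields $\C(q)\to\C$. The equivalence of Gautam and Toledano Laredo \cite{GTL} makes each $V(\bx)$ a Yangian module on the same vector space, with the same weight spaces, submodules and homomorphisms. It expresses the generators at a node $i$ of either algebra through the generators at $i$ of the other. Thus Lemma \ref{exactd} and Proposition \ref{cyclic} hold for the Yangian, whose generators we again denote by $x^\pm_{i,r}$ and $h_{i,r}$, $r\ge0$.

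The Yangian is filtered by giving these generators degree $r$, and the associated graded algebra is $\U(\g[t])$. Let $F_r\subset V(\bx)$ be the image of $v$ under the elements of degree at most $r$, and put $G(\bx)=\bigoplus_rF_r/F_{r-1}$.

\begin{prop}\label{G}
The module $G(\bx)$ is a graded quotient of $M(\bx)$. Let $n=n_k(\by\be_k)$, and let $H$ be the kernel of the surjection $G(\by\bc_k)\to G(\by\be_k)$ induced by \eqref{qses}. There is a map of $\g[t]$--modules
\[
\phi:G(\by\be_k')\to H,\qquad v\mapsto(x^-_{\beta_k}\otimes t^n)v .
\]
For every weight $\mu$, the polynomial $u^n\gdim G(\by\be_k')_\mu-\gdim H_\mu$ vanishes at $u=1$, and its derivative at $1$ is at least $\dim(\operatorname{coker}\phi)_\mu$.
\end{prop}

\begin{proof}
We have $[h_{i,1}-\frac{\hbar}{2}h_{i,0}^2,x^-_{i,r}]=-2x^-_{i,r+1}$. So a single linear operator sends $x_{i,r}^-v_{k-1}$ to $x_{i,r+1}^-v_{k-1}$ for all $r$. By Lemma \ref{exactd}, the vectors with $r<n_k(\bx)$ form a basis of the span of all of them. As $v_{k-1}\in F_0$, we get $(x_i^-\otimes t^{n_k(\bx)})v_{k-1}=0$ in $G(\bx)$. Conjugating by $w_{k-1}$ proves the first assertion.

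For the same reason, the submodule $V(\by\be_k')$ of $V(\by\bc_k)$ contains a nonzero vector of the form $x^-_{i,n}v_{k-1}+\sum_{r<n}\xi_rx^-_{i,r}v_{k-1}$ with $\xi_r\in\C$. The filtration is $\g$--stable. Applying a lift of $w_{k-1}$ and rescaling, we obtain a highest weight vector $y$ of $V(\by\be_k')$ which lies in $F_n$ and has class $(x^-_{\beta_k}\otimes t^n)v$ in $F_n/F_{n-1}$.

Let $F'_r$ be the image of $y$ under the elements of degree at most $r-n$, and put $F''_r=F_r\cap V(\by\be_k')$. Both filtrations are exhaustive, and $F'_r\subset F_r''$. Their associated graded modules are $G(\by\be_k')$, shifted by $n$, and $H$. This defines $\phi$. The derivative in the statement is $\sum_r\dim(F_r''/F_r')_\mu$, while the cokernel of $\phi$ in degree $r$ is $F_r''/(F_r'+F''_{r-1})$.
\end{proof}

\section{Kirillov--Reshetikhin modules and a fermionic sum}\label{s:KR}

We need a function which satisfies the recursion predicted by Theorem \ref{B} and which has the correct values on KR monomials.

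\subsection{The sum}
For $m\in\Z_+^N$, put $|m|=\sum_k m_k\beta_k$ and
\[
g_m=u^{\sum_{k<l}h_{kl}m_km_l}\prod_kg(m_k),\qquad g(r)=\prod_{s=0}^{r-1}(u^r-u^s).
\]
For $\lambda\in P$ and $n\in\Z^N$, define
\[
\chi_\eta(\lambda,n)=\sum_m\frac{u^{\sum_km_kn_k}}{g_m}\,\Theta_{\eta-|m|}(\lambda-|m|).
\]
Here $\Theta_\eta(\lambda)\in\mathbb Q(u)$ is zero for $\eta\notin Q^+$, and is otherwise determined recursively by the following condition. Identify $\nu\in P$ with the vector $((\nu,\beta_k))_k\in\Z^N$. We require that $\chi_\eta(\lambda,\lambda)=\gdim W(\lambda)_{[\eta]}$ for $\lambda\in P^+$, and that $\chi_\eta(\lambda,\lambda)=0$ for other $\lambda$. Write $\chi_\eta(\bx)=\chi_\eta(\lambda(\bx),(n_k(\bx))_k)$.

Since $g(r)=u^{r-1}(u^r-1)g(r-1)$ and $h_{kk}=2$, a termwise comparison and Lemma \ref{comb} give
\begin{equation}\label{rec}
\chi_\eta(\by\bc_k)=\chi_\eta(\by\be_k)+u^{n_k(\by\be_k)}\chi_{\eta-\beta_k}(\by\be_k').
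\end{equation}

When $u$ is a prime power, $g_m$ is the number of automorphisms of the representation of our quiver over $\mathbb F_u$ whose indecomposable summands have multiplicities $m_k$. Counting all representations of dimension $d=\sum_i d_i\alpha_i$ gives the well--known identity (see \cite{Rei,Rim})
\[
\sum_{|m|=d}\frac1{g_m}=\frac{u^{\sum d_id_j}}{\prod_ig(d_i)},
\]
where the sum in the exponent runs over the edges. For $\nu\in P$ this turns $\chi_\eta(\lambda,\nu)$ into a sum over $d$. The same termwise comparison then gives
\begin{equation}\label{recQ}
\chi_\eta(\lambda,\nu+\omega_j)=\chi_\eta(\lambda,\nu)+u^{(\nu,\alpha_j)}\chi_{\eta-\alpha_j}(\lambda-\alpha_j,\nu+\omega_j-\alpha_j).
\end{equation}

\subsection{KR monomials}

\begin{prop}\label{KR}
If $\bx$ is a KR monomial, then $M(\bx)=G(\bx)$ and $\gdim M(\bx)_{[\eta]}=\chi_\eta(\bx)$ for all $\eta$.
\end{prop}

\begin{proof}
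Here $n_\alpha(\bx)=(\nu,\alpha)$ for some $\nu=\sum_j\nu_j\omega_j\in P^+$. Put $\lambda=\lambda(\bx)$. By \cite[Theorem B]{Naoi}, the fusion product of the limits of the factors is defined by the highest weight relations, the relations $(x_j^-\otimes t^r)v=0$ for $r\ge\nu_j$, and the relations \eqref{garland} with $p\ge2$. All of these hold in $M(\bx)$. Hence $\dim M(\bx)\le\dim G(\bx)$, which proves the first assertion.

We prove the second by induction on the number of frozen factors. If there are none, then $\nu=\lambda$ and $M(\bx)=W(\lambda)$. Otherwise write $\bx=\by f_j$, and put
\[
\bx_1=\by p_{\omega_j}^2,\qquad\bx_2=\by\prod_{l\sim j}p_{\omega_l}.
\]
These have data $(\lambda,\nu+\omega_j)$ and $(\lambda-\alpha_j,\nu+\omega_j-\alpha_j)$.

The kernel of $M(\bx_1)\to M(\bx)$ is generated by $y=(x_j^-\otimes t^{\nu_j})v$. As $\nu_j\geq1$, this vector satisfies the relations of $W(\lambda-\alpha_j)$. The relations of $M(\bx_1)$ show that $y$ is killed by $x_l^-\otimes t^{\nu_l+1}$ for $l\sim j$, and by $x_l^-\otimes t^{\nu_l}$ for the other $l\ne j$. Since $2\nu_j\ge(\lambda,\alpha_j)$, relation \eqref{garland} with $p=2$ and $s=2\nu_j-1$ gives $(x_j^-\otimes t^{\nu_j-1})y=0$. Taking commutators, we see that the kernel is a quotient of $M(\bx_2)$, shifted by $\nu_j$.

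The two have the same dimension, by the first assertion and the $Q$--system \cite{Nak1}. So the graded dimensions satisfy \eqref{recQ}, and the induction is complete.
\end{proof}

\section{The dimension of $M(\bx)$}\label{s:dim}

We now establish step (ii). Fix $\bz$ as in Lemma \ref{z}.

\begin{prop}\label{key}
Let $\eta\in Q^+$.
\begin{enumerate}
\item[(a)] For all $\bx$, the surjection $M(\bx)_{[\eta]}\to G(\bx)_{[\eta]}$ is bijective.
\item[(b)] If $\bx$ is resolvable or is divisible by $\bz^{\het\eta}$, then $\gdim G(\bx)_{[\eta]}=\chi_\eta(\bx)$.
\end{enumerate}
\end{prop}

The case $\eta=0$ is clear. We fix $\eta\ne0$ and assume the proposition for all smaller heights. Put $\bs=\bz^{\het\eta-1}$ and
\[
\delta(\bx)=\dim M(\bx)_{[\eta]}-\dim G(\bx)_{[\eta]}\ge0,\qquad \Delta_\bx=\gdim G(\bx)_{[\eta]}-\chi_\eta(\bx).
\]
Both vanish on KR monomials. The character of $G(\bx)$ is multiplicative in $\bx$, so \eqref{fus} gives
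\begin{equation}\label{super}
\delta(\bx\by)\ge\delta(\bx)+\delta(\by).
\end{equation}

\subsection{The effect of one move}
Consider a move $\by\bc_k\to\by\be_k$. Put $\beta=\beta_k$ and $\lambda=\lambda(\by\bc_k)$, and let $n$, $H$, $\phi$ be as in Proposition \ref{G}. By Lemma \ref{comb}, the kernel $K$ of $M(\by\bc_k)\to M(\by\be_k)$ is generated by $y=(x_\beta^-\otimes t^n)v$. Its image in $G(\by\bc_k)$ is the image of $\phi$. Depths in $K$ and $H$ are measured from $\lambda$.

\begin{lem}\label{err}
We have $\gdim K_{[\eta]}\le u^n\gdim G(\by\be'_k)_{[\eta-\beta]}+\rho$. Here $\rho=0$ unless $\eta-\beta$ is a positive root $\beta_l$, in which case
\[
\rho=\sum_{r=n_l(\by\be_k')}^{n_l(\by\bc_k)}u^{n+r},\qquad\text{so that}\quad\rho(1)=h_{kl}+1 .
\]
\end{lem}

\begin{proof}
We have $n_\alpha\ge n_{\alpha'}$ whenever $\alpha-\alpha'\in Q^+$. Hence, for any $\bx$, the span in $W(\lambda(\bx))$ of the vectors $(x_\alpha^-\otimes t^r)v$ with $r\ge n_\alpha(\bx)$ is stable under $\mathfrak n^+[t]\oplus\mathfrak h[t]$. So this span generates the kernel of $W(\lambda(\bx))\to M(\bx)$ over $\U(\mathfrak n^-[t])$.

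For $\bx=\by\be_k$, the image of this span in $M(\by\bc_k)$ is $\C y$. Thus $y$ is killed by $\mathfrak n^+[t]$ and $\mathfrak h\otimes t\C[t]$, and $K$ is a quotient of $W(\lambda-\beta)$, shifted by $n$. In particular we may assume that $\eta-\beta\in Q^+$.

Now take $\bx=\by\be'_k$, and consider the vectors
\[
y_{\alpha,r}=(x_\alpha^-\otimes t^r)y,\qquad r\ge n_\alpha(\by\be_k').
\]
The quotient of $K$ by $\sum\U(\mathfrak n^-[t])y_{\alpha,r}$ is a shifted quotient of $M(\by\be_k')$. By induction, the latter module agrees with $G(\by\be_k')$ in depth $\eta-\beta$.

The existence of $\phi$ shows that $y_{\alpha,r}$ maps to zero in $G(\by\bc_k)$. By induction, $y_{\alpha,r}=0$ if $\het(\alpha+\beta)<\het\eta$. So the only remaining contribution in depth $\eta$ is the span of the $y_{\alpha,r}$ with $\alpha=\eta-\beta$. If $r>n_\alpha(\by\bc_k)$, then
\[
y_{\alpha,r}=[x_\alpha^-\otimes t^{r-1},x_\beta^-\otimes t^{n+1}]v=0 .
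\]
The other values of $r$ account for $\rho$.
\end{proof}

Call the move \emph{good} if its remainder is resolvable or is divisible by $\bs$. For a good move, the inductive hypothesis gives $\gdim G(\by\be_k')_{[\eta-\beta]}=\chi_{\eta-\beta}(\by\be_k')$. By \eqref{rec},
\begin{equation}\label{diff}
\Delta_{\by\be_k}-\Delta_{\by\bc_k}=u^n\gdim G(\by\be_k')_{[\eta-\beta]}-\gdim H_{[\eta]} .
\end{equation}
It follows from Proposition \ref{G} that, if $\bx$ is connected to a KR monomial by good moves, then $\Delta_\bx$ is a polynomial with $\Delta_\bx(1)=0$. For such $\bx$, let $\varepsilon(\bx)$ be the derivative of $\Delta_\bx$ at $1$.

We have
\[
\delta(\by\be_k)-\delta(\by\bc_k)=\dim H_{[\eta]}-\dim K_{[\eta]}\le\dim(\operatorname{coker}\phi)_{[\eta]} .
\]
So Proposition \ref{G} and \eqref{diff} show that
\begin{equation}\label{mono}
\text{along good moves, $\varepsilon$ does not decrease and $\delta-\varepsilon$ does not increase.}
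\end{equation}

\subsection{A uniform bound}

\begin{lem}\label{bound}
There is a constant $C$ such that $\delta(\bw\bz\bs)-\varepsilon(\bw\bz\bs)\le C$ for every product $\bw$ of generators $p_{\pm\omega_j}$.
\end{lem}

\begin{proof}
Since $\bz\bs$ is resolvable, we can fix a sequence of moves with resolvable remainders from $\bz\bs$ to a KR monomial. Multiplying it by $\bw$ gives a sequence of good moves from $\bx=\bw\bz\bs$ to a KR monomial. Put $\mu=\lambda(\bw)$, so that $n_\alpha(\bw)=(\mu,\alpha)$. The constants $C_1$, $C_2$ below do not depend on $\bw$.

Sum Lemma \ref{err} along the sequence, and use \eqref{rec} and Proposition \ref{KR}. This gives
\[
\gdim G(\bx)_{[\eta]}\le\gdim M(\bx)_{[\eta]}\le\chi_\eta(\bx)+\rho,
\]
where now $\rho\in\Z_+[u]$ is the sum of the error terms. We have $\rho(1)\le C_1$. Every exponent in $\rho$ is at least $(\mu,\beta)+(\mu,\eta-\beta)=(\mu,\eta)$.

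Put $\lambda=\mu+\lambda(\bz\bs)$. The KR term and the error terms in the sum have degree at most $(\lambda,\eta)$. The term coming from a remainder has degree at most $(\lambda,\beta)+(\lambda-\beta,\eta-\beta)$. So $\chi_\eta(\bx)+\rho$ has degree at most $(\mu,\eta)+C_2$ for some $C_2\ge0$.

Since $\Delta_\bx(1)=0$, we get $\delta(\bx)\le C_1$. Moreover, the polynomial $\sigma=\rho-\Delta_\bx$ has nonnegative coefficients, has degree at most $(\mu,\eta)+C_2$, and satisfies $\sigma(1)=\rho(1)$. Therefore
\[
-\varepsilon(\bx)=\sigma'(1)-\rho'(1)\le\bigl((\mu,\eta)+C_2\bigr)\rho(1)-(\mu,\eta)\rho(1)\le C_1C_2 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $\bx\in\X$ and $r\ge1$, and put $\by=(\bx\bx^*)^r$. Lemma \ref{z} gives
\[
\by^0\bz\bs\ \Rightarrow\ \by\bz\bs\ \Rightarrow\ f^{r\lambda(\bx)}\bz\bs .
\]
These moves do not use the factor $\bs$, so they are good. The last element is resolvable, so further good moves lead to a KR monomial, where $\varepsilon=0$. By \eqref{mono}, $\varepsilon(\by\bz\bs)\le0$. Now \eqref{super}, \eqref{mono} and Lemma \ref{bound} give
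\[
r\,\delta(\bx)\le\delta(\by\bz\bs)\le\delta(\by\bz\bs)-\varepsilon(\by\bz\bs)\le\delta(\by^0\bz\bs)-\varepsilon(\by^0\bz\bs)\le C .
\]
As $r$ is arbitrary, $\delta(\bx)=0$. This proves (a).

By (a), $K_{[\eta]}=H_{[\eta]}$ for every move. Hence $\phi$ is surjective in this depth, and so it is bijective, the dimensions being equal. By \eqref{diff}, $\Delta$ is unchanged by good moves. It therefore vanishes on resolvable elements. It also vanishes on $\bx\bz\bs$, which is reached by good moves from the resolvable element $\bx^0\bz\bs$. This proves (b).\qed

\subsection{Proof of Theorems \ref{A} and \ref{B}}
We have shown that $M(\bx)=G(\bx)$ for all $\bx$, which is step (ii) of Section \ref{outline}. Step (i) is Proposition \ref{upper}, so Theorem \ref{A} follows. We have also shown that $\phi$ is an isomorphism onto $H=K$, which is Theorem \ref{B}.\qed

\section{A graded limit which is not a fusion product}\label{s:counter}

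We prove Theorem \ref{C}. Put $\alpha=\alpha_1+\alpha_2$ and $V=V(\pi_1)\otimes V(\pi_2)$. A tensor product of two irreducible modules is irreducible for all but finitely many relative spectral shifts. So we may take $m\ge4$ large enough that $V$ is irreducible.

\subsection{The fusion product}
The depths $\alpha_1$, $\alpha_2$ and $\alpha$ involve only the subalgebra of type $A_2$. For this subalgebra, $\pi_1$ and $\pi_2$ define eight--dimensional evaluation modules. The terms of the normalized $q$--characters in these depths are, respectively,
\begin{gather*}
A_{1,1}^{-1}+A_{2,4}^{-1}+(A_{1,1}^{-1}+A_{1,5}^{-1})A_{2,4}^{-1},\\
A_{1,m+4}^{-1}+A_{2,m+1}^{-1}+A_{1,m+4}^{-1}(A_{2,m+1}^{-1}+A_{2,m+5}^{-1}).
\end{gather*}
Both modules are prime, since the tensor product of the two fundamental modules has dimension three in depth $\alpha$. We have $V(\pi_1)=V(\omega_1,\omega_2)$ when $\kappa(1)=0$ and $\kappa(2)=1$. Similarly $V(\pi_2)=V(\omega_2,\omega_1)$ when $\kappa(2)=m$ and $\kappa(1)=m+1$. By Theorem \ref{A}, each $L(\pi_j)$ is graded and satisfies $(x_\alpha^-\otimes t)v=0$. Hence
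\[
(x_\alpha^-\otimes t^2)v=0\quad\text{in } L(\pi_1)*L(\pi_2).
\]
It suffices to show that this relation fails in $L(V)$.

\subsection{The lattice}
The space $V_{[\alpha]}$ is the sum of six one--dimensional $\ell$--weight spaces. Their monomials are $\pi_1\pi_2A_{1,r}^{-1}A_{2,s}^{-1}$, where $(r,s)$ runs over
\[
\Sigma=\{(1,4),\ (5,4),\ (m+4,4),\ (1,m+1),\ (m+4,m+1),\ (m+4,m+5)\}.
\]
No conic passes through $\Sigma$. Indeed, it would contain the line $s=4$, and the three points off this line are not collinear.

Fix $(r,s)\in\Sigma$, and put $X=q^r$ and $Y=q^s$. The relations $[h_{j,1},x^-_{l,k}]=-[(\alpha_j,\alpha_l)]_q\,x^-_{l,k+1}$ show that the components of $x^-_{1,k}x^-_{2,l}v$ and $x^-_{2,l}x^-_{1,k}v$ in the corresponding $\ell$--weight space are $X^kY^l\xi$ and $X^kY^l\xi'$, for vectors $\xi,\xi'$ independent of $k$ and $l$. Since $V$ is cyclic, $\xi$ and $\xi'$ are not both zero. The relation
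\[
x^-_{1,1}x^-_{2,0}-qx^-_{2,0}x^-_{1,1}=qx^-_{1,0}x^-_{2,1}-x^-_{2,1}x^-_{1,0}
\]
gives $(X-qY)\xi=(qX-Y)\xi'$. We may therefore identify $V_{[\alpha]}$ with the space of functions on the six points $(q^r,q^s)$ in such a way that
\[
x^-_{1,k}x^-_{2,l}v=(qX-Y)X^kY^l,\qquad x^-_{2,l}x^-_{1,k}v=(X-qY)X^kY^l .
\]
These functions span the lattice $(\U_\A v)_{[\alpha]}$ over $\A$.

\subsection{Completion of the proof}
Up to sign, $(x_\alpha^-\otimes t^2)v\in L(V)$ is the reduction of
\[
[x^-_{1,2}-2x^-_{1,1}+x^-_{1,0},\,x^-_{2,0}]v=(q-1)(X+Y)(X-1)^2 .
\]
Suppose that this reduction is zero. Then there are $B_1,B_2\in\A[X^{\pm1},Y^{\pm1}]$ such that
\[
B=(X+Y)(X-1)^2-(qX-Y)B_1-(X-qY)B_2
\]
vanishes at the six points. Expand $B$ as a power series in $q-1$, $X-1$ and $Y-1$, and let $B_0$ be its lowest nonzero homogeneous component. Setting $q=1$ and $Y=X$ in $B$ gives $2X(X-1)^2$, so $B_0$ has degree at most two. Substituting $(X,Y)=(q^r,q^s)$ and taking the leading term in $q-1$ gives $B_0(1,r,s)=0$ for all $(r,s)\in\Sigma$. Thus $\Sigma$ lies on a conic, which is a contradiction.\qed

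\end{document}
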